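\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eL}{\mathbf{e}_L}
\newcommand{\im}{\operatorname{im}}

\title{\bfseries Structural Stability of the Walras Correspondence:\\
Critical Economies under Generic Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
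As fixed resources are redistributed among consumers, equilibrium prices appear, merge and
disappear. Does the resulting bifurcation diagram survive a small change of preferences? The
theory of regular economies answers this question only away from the bifurcations. We answer it
at all endowments. For any numbers $L\ge2$ of goods and $m\ge2$ of consumers, and for generic
smooth preferences, the natural projection from the equilibrium manifold to the endowment space
is topologically stable. It is generically smoothly stable if and only if $\min\{L,m\}=2$ or
$L+m\le7$. In every other case smooth stability fails on an open set of preferences. We also show
that a generic utility function for a single consumer, the others being arbitrary, makes the
equilibrium set finite at every endowment, with multiplicities at most $(Lm+1)^{L-1}$. The main
step is an exact identity: a small balanced transfer of the numeraire, contingent on prices, has
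the same effect on aggregate excess demand as a change of preferences. This gives a multijet
transversality theorem within the class of exchange economies.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix the preferences and total resources of an exchange economy, and let the distribution of
those resources vary. Near most distributions, equilibrium prices form finitely many smooth
branches. At the remaining, critical, distributions, branches can be born or merge, and a price
that has been following one of them may have to jump. Preferences are never known exactly, so one
would like this picture to be robust. Does a small change of preferences merely distort it, or
can it change its shape?

The picture is recorded by one map. The pairs consisting of an endowment vector and one of its
equilibrium prices form the equilibrium manifold, and the \emph{natural projection} sends each
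pair to its endowment vector. Its fibres are the equilibrium sets, and its critical values are
the critical economies. A map is \emph{topologically stable} if every nearby map can be turned
into it by continuous changes of coordinates in the source and the target. It is
\emph{smoothly stable} if differentiable changes suffice. The first property preserves the way
branches are connected. The second also preserves their tangencies and the rates at which they
separate.

Let $L$ be the number of goods and $m$ the number of consumers. Our main result is that, for
generic preferences, the natural projection is topologically stable whatever $L$ and $m$ are.
Smooth stability has a sharp threshold. It is generic exactly when
\[
\min\{L,m\}=2\qquad\text{or}\qquad L+m\le7 .
\]
Thus it is generic with three goods and four consumers, and with four goods and three consumers.
With four of each it fails on an open set of preferences, and the failure can be detected by
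perturbing preferences alone.

A second result concerns the size of the equilibrium set. Debreu \cite{debreu70} proved that it
is finite for almost all endowments. We show that the exceptional endowments can be removed by
perturbing one consumer. For a generic utility function of that consumer, and arbitrary smooth
preferences of the others, \emph{every} endowment has finitely many equilibria. Their
multiplicities obey a bound that depends only on $L$ and $m$.

The stability theory we use is due to Thom and Mather. It describes generic elements of the space
of all proper smooth maps, and for that reason it does not apply directly. Natural projections
are very special maps: excess demand is a sum of $m$ utility-maximizing demands, and each demand
depends on endowments only through wealth. The Sonnenschein--Mantel--Debreu theorem
\cite{mantel74,debreu74} does not remove this difficulty. It realizes one excess-demand function
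at one endowment, using at least $L$ consumers, whereas the dependence of equilibrium on
endowments is subject to real restrictions \cite{brownmatzkin}. The task is to show that
perturbations of preferences, with the number of consumers fixed, are rich enough.

We do this with transfers. Suppose that at prices $q$ consumer $i$ pays $\phi_i(q)$ units of the
numeraire, and that the payments sum to zero. Adding $\phi_i$ to each consumer's expenditure
function reproduces the effect of these payments on aggregate excess demand exactly. In this way
a change of preferences adds a freely chosen function of prices to the natural projection. The
function is restricted in both its arguments and its values. However, prices distinguish the
equilibria of a given economy, and numeraire transfers reach every direction in which the
projection fails to be onto. These two facts are all that transversality requires.

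The stability of regular equilibria under changes of preferences goes back to Smale
\cite{smale74}; see also \cite{mascolell85}. Balasko \cite{balasko78,balasko88} developed the
natural projection and pointed out its formal similarity to the models of catastrophe theory.
Later work describes the set of critical equilibria and the paths that cross it
\cite{balasko12,loimatta10}. To our knowledge it has remained open whether the natural projection
has the genericity and stability properties on which catastrophe theory rests. Our transversality
argument is modelled on Mather's treatment of generic projections \cite{matherGP}, where a
restricted class of perturbations is shown to suffice modulo contact equivalence.

The size of the equilibrium set at critical economies has been studied by Allen \cite{allen84}
and by Mas-Colell and Nachbar \cite{mcn91}, who obtain finitely many critical equilibria in
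generic families and apply this to continuous random selections. Castro, Dakhlia and Gothen
\cite{cdg13} and Castro and Gothen \cite{cg25} prove generic finiteness, including among critical
economies, by perturbing the aggregate excess-demand function. We know the working paper
\cite{allen84} only through later accounts, and we claim no priority for qualitative finiteness
in generic families. Our finiteness theorem adds an explicit bound, valid at all endowments at
once, which is obtained by perturbing a single utility function.

All results concern infinitely differentiable preferences with interior demand. The threshold
for smooth stability is proved with total resources fixed. Stability is a property of the
equilibrium correspondence here, and no price-adjustment process is involved.

Section~\ref{sec:prelim} sets up the model and states the results of Mather that we use.
Section~\ref{sec:transfers} converts transfers into preferences, and Section~\ref{sec:trans}
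derives the transversality theorem. Section~\ref{sec:unstable} constructs the unstable economies.
The main theorem is in Section~\ref{sec:main} and the finiteness theorem in
Section~\ref{sec:finite}. Section~\ref{sec:implications} discusses comparative statics, and
Section~\ref{sec:conclusion} concludes. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

We first describe the economies and their natural projection. We then recall the part of
singularity theory that turns transversality into stability. Throughout, $L\ge2$, $m\ge2$ and
$n=L-1$, and smooth means $C^\infty$.

\subsection{Preferences and equilibrium}

Consumption bundles lie in $X=\R^L_{++}$. The last good is the numeraire, so prices are
$p=(q,1)$ with $q\in Q=\R^n_{++}$. For $c\in\R^L$ we write $\bar c$ for its first $n$
coordinates. The vector $\eL$ is one unit of the numeraire, and $\one=(1,\dots,1)$.

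\begin{definition}[Smooth preferences]
Let $\U$ be the set of smooth functions $u\colon X\to\R$ such that, for every $c\in X$,
\begin{enumerate}[label=\textup{(U\arabic*)},leftmargin=3em]
\item $Du(c)\gg0$;
\item $D^2u(c)$ is negative definite on $\ker Du(c)$;
\item $\{c'\in X:u(c')\ge u(c)\}$ is closed in $\R^L$.
\end{enumerate}
A \emph{profile} is an element of $\U^m$.
\end{definition}

The set $\U$ is open in the Whitney $C^\infty$ topology. This is clear for (U1) and (U2). Given
(U1), condition (U3) says that $u$ tends to $\inf u$ at every boundary point of the orthant, and
this is preserved by perturbations smaller than $\min\{1,(u-\inf u)/2\}$. Hence $\U$ and $\U^m$
are Baire spaces. A property is \emph{generic} if it holds on a countable intersection of open
dense sets. The open dense sets used below are open even in the compact-open $C^\infty$ topology,
so the results hold in that topology too.

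For $u\in\U$ let $e(q,v)=\min\{p\cdot c:u(c)\ge v\}$ be the expenditure function, defined for $v$
in the open interval $I=u(X)$. It is smooth, with $\partial_ve>0$ and $D^2_qe$ negative definite.
The Hicksian demand
\begin{equation}\label{eq:hicks}
h(q,v)=\bigl(\nabla_qe,\ e-q\cdot\nabla_qe\bigr)
\end{equation}
is a diffeomorphism from $Q\times I$ onto $X$. Its inverse sends a bundle to its marginal rates
of substitution and its utility \cite{balasko88,mascolell85}. For a profile $u$ and endowments
$\omega\in\Omega=X^m$, the reduced aggregate excess demand is
\begin{equation}\label{eq:Z}
Z_u(q,\omega)=\sum_{i=1}^m\bigl(\nabla_qe_i(q,v_i)-\bar\omega_i\bigr),
\qquad\text{where } e_i(q,v_i)=p\cdot\omega_i .
\end{equation}
Its zeros in $q$ are the equilibrium prices of $\omega$.

Fix total resources $r\gg0$, and put
\[
\Omega_r=\Bigl\{\omega\in\Omega:\sum_i\omega_i=r\Bigr\},\qquad N=\dim\Omega_r=L(m-1).
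\]
The \emph{equilibrium manifold} is $E_u=\{(q,\omega)\in Q\times\Omega_r:Z_u(q,\omega)=0\}$, and
the \emph{natural projection} is $\pi_u(q,\omega)=\omega$. The next two lemmas are standard. We
give their short proofs because we need them in this exact form.

\begin{lemma}[Continuity and compactness]\label{lem:compact}
Let $u^j\to u$ in the compact-open topology. Then $Z_{u^j}\to Z_u$ in that topology. If moreover
$\omega^j\to\omega\in\Omega$ and $Z_{u^j}(q^j,\omega^j)=0$, then a subsequence of $(q^j)$
converges in $Q$. In particular $\pi_u$ is proper.
\end{lemma}

\begin{proof}
Demand is characterized by first-order conditions whose Jacobian is invertible by (U2). The first
claim follows from the implicit function theorem.

The equilibrium bundles $c^j$ of consumer $1$ are bounded, so we may assume that
$c^j\to c\in\R^L_+$. If $c$ were a boundary point, (U3) would give $\varepsilon>0$ with
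$u_1(c+\varepsilon\one)<u_1(\omega_1)$. For large $j$ we would have
$u_1^j(c^j)\le u_1^j(c+\varepsilon\one)<u_1^j(\omega_1^j)$, although $\omega_1^j$ is affordable.
Hence $c\in X$, and the marginal rates of substitution $q^j$ converge in $Q$.
\end{proof}

Let $V=\{t\in\R^m:\sum_it_i=0\}$. We identify $t\in V$ with the reallocation
$(t_1\eL,\dots,t_m\eL)$, which is tangent to $\Omega_r$. The \emph{corank} of a map between
manifolds of equal dimension is the dimension of the kernel of its derivative.

\begin{lemma}[Numeraire transfers restore regularity]\label{lem:regular}
The map $Z_u$ is a submersion at each point of $E_u$, so $E_u$ is a manifold of dimension $N$.
At each of its points,
\[
\im D\pi_u+V=T\Omega_r ,
\]
and $\pi_u$ has corank at most $\min\{L,m\}-1$.
\end{lemma}

\begin{proof}
For a price change $\xi\in\R^n$ put $t_i=(\nabla_qe_i-\bar\omega_i)\cdot\xi$. Market clearing
gives $t\in V$. Differentiating the budget equations in \eqref{eq:Z} shows that no $v_i$ changes
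in the direction $(\xi,t)$. Therefore $DZ_u(\xi,t)=(\sum_iD_q^2e_i)\,\xi$, and $DZ_u$ maps
$\R^n\times V$ onto $\R^n$.

Given $\dot\omega\in T\Omega_r$, we can thus choose $(\xi,t)$ so that $(\xi,\dot\omega+t)$ is
tangent to $E_u$. This proves the displayed identity and bounds the corank by $\dim V=m-1$. The
kernel of $D\pi_u$ lies in $\R^n\times\{0\}$, which gives the bound $L-1$.
\end{proof}

\subsection{Contact orbits and stable maps}

Let $\E$ be the ring of smooth function germs at $0\in\R^d$, with maximal ideal $\mm$. For a germ
$f\colon(\R^d,0)\to(\R^d,0)$, let $(f)$ be the ideal generated by its components. Two germs are
\emph{contact equivalent} if $f'=A\cdot(f\circ\rho)$ for an invertible matrix germ $A$ and a
diffeomorphism germ $\rho$. Equivalently, a change of coordinates carries $(f)$ to $(f')$
\cite{matherIII}.

The same operations act on the vector space $J^k(d)$ of $k$-jets of such germs. The orbits are
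semialgebraic submanifolds, and a union of orbits is called \emph{invariant}. The tangent space to
the orbit of $j^kf$ is the image of $\sum_j\mm\,\partial_jf+(f)\E^d$ \cite{matherIII}. We shall
use the quotient
\begin{equation}\label{eq:T}
T^k(f)=\E^d\Big/\Bigl(\sum_j\E\,\partial_jf+(f)\E^d+\mm^{k+1}\E^d\Bigr).
\end{equation}
Its dimension is unchanged when the germ $f$ is replaced by a contact equivalent one. Moreover,
$T^k(f)/\mm T^k(f)$ is the cokernel of $Df(0)$. For a map $f$ between $d$-manifolds,
$T^k_b(f)$ denotes this quotient in charts centred at $b$ and $f(b)$.

\begin{definition}[Multitransversality]
Let $W_1,\dots,W_\nu$ be invariant submanifolds of $J^k(N)$. A map $f$ between $N$-manifolds is
\emph{multitransverse} to $(W_1,\dots,W_\nu)$ if, in local charts, the map
\[
(b_1,\dots,b_\nu)\longmapsto\bigl(f(b_a),\,j^kf(b_a)\bigr)_{a=1}^{\nu},
\]
defined on tuples of distinct points, is transverse to the submanifold on which the values
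$f(b_a)$ coincide and $j^kf(b_a)\in W_a$ for every $a$.
\end{definition}

In centred charts, the tangent space of the $a$th pair is $\E^N/\mm^{k+1}\E^N$. Moving $b_a$
contributes the vectors $\partial_jf$, and the tangent space to $W_a$ contains that of the orbit.
Together these span the submodule in \eqref{eq:T}. Consequently, when each $W_a$ is a single
orbit, transversality at $(b_1,\dots,b_\nu)$ says that the constant vectors give a surjection
\begin{equation}\label{eq:onto}
\R^N\longrightarrow T^k_{b_1}(f)\oplus\dots\oplus T^k_{b_\nu}(f).
\end{equation}

\begin{definition}[Stability]
A smooth map $f$ is \emph{smoothly stable} if every $f'$ in some Whitney neighbourhood of $f$
satisfies $f\circ H=h\circ f'$ for diffeomorphisms $H$ of the source and $h$ of the target. It is
\emph{topologically stable} if this holds with homeomorphisms.
\end{definition}

\begin{theorem}[Mather]\label{thm:mather}
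Consider proper smooth maps between manifolds of dimension $N$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Such a map is smoothly stable if and only if it is multitransverse to every finite tuple of
orbits in $J^{N+1}(N)$.
\item There are an integer $k$ and a partition of $J^k(N)$ into countably many invariant
submanifolds with the following property. Every such map that is multitransverse to all finite
tuples of members of the partition is topologically stable.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~4.1]{matherV}. Part (b) is the Thom--Mather theorem
\cite[\S8]{mather76}; see also \cite{gwpl} and \cite[Section~7]{ruas}.

\section{From price-contingent transfers to preferences}\label{sec:transfers}

It is difficult to see how a change in direct utility affects equilibrium. The effect of a change
in the expenditure function is explicit, so we perturb that function and recover the utility
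afterwards. In this section, ``small'' refers to any norm on the finite-dimensional space of
perturbations.

\begin{lemma}[Perturbing an expenditure function]\label{lem:perturb}
Let $u\in\U$, let $C\subset Q\times I$ be compact, and let $\mathcal P$ be a finite-dimensional
space of smooth functions on $Q$. For every small $\psi\in\mathcal P$ there is $u^\psi\in\U$ whose
expenditure function equals $e(q,v)+\psi(q)$ near $C$. As $\psi\to0$, $u^\psi\to u$ in the
Whitney topology.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(Q\times I)$ equal to one near $C$. Put $\tilde e=e+\chi\psi$, and
define $\tilde h$ from $\tilde e$ by \eqref{eq:hicks}. The map $\tilde h$ equals $h$ outside a
fixed compact set and converges to $h$ with all derivatives as $\psi\to0$. For small $\psi$ it is
therefore a diffeomorphism onto $X$.

Let $u^\psi$ be the last component of $\tilde h^{-1}$. It equals $u$ outside a fixed compact set
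and converges to $u$, so it belongs to $\U$ for small $\psi$. Differentiating
$p\cdot\tilde h=\tilde e$ gives $p\cdot d\tilde h=\partial_v\tilde e\,dv$, that is,
\begin{equation}\label{eq:gradient}
Du^\psi\bigl(\tilde h(q,v)\bigr)=p/\partial_v\tilde e(q,v).
\end{equation}
Hence $\tilde h(q,v)$ is the cheapest bundle of utility $v$ at prices $p$. Its cost is
$\tilde e(q,v)$.
\end{proof}

Adding $\psi$ has two effects. It charges the consumer $\psi(q)$, and it shifts compensated demand
by $\nabla\psi$. When the charges of all consumers sum to zero, the shifts cancel in the aggregate.

\begin{proposition}[Exact transfer identity]\label{prop:transfer}
Let $u$ be a profile, let $C\subset Q$ and $K\subset\Omega$ be compact, and let $\mathcal T$ be a
finite-dimensional space of smooth maps $Q\to V$. For every small $\phi\in\mathcal T$ there is a
profile $u^\phi$ such that
\begin{equation}\label{eq:transfer}
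Z_{u^\phi}(q,\omega)=Z_u\bigl(q,\omega-\phi(q)\bigr)\qquad(q\in C,\ \omega\in K).
\end{equation}
As $\phi\to0$, $u^\phi\to u$ in the Whitney topology.
\end{proposition}

\begin{proof}
Choose a compact interval $I_i\subset u_i(X)$ whose interior contains every utility level reached
by consumer $i$ on $C\times K$. Apply Lemma~\ref{lem:perturb} on $C\times I_i$ with
$\psi=\phi_i$. For small $\phi$, the new utility level $v_i$ lies in $I_i$ and solves
\[
e_i(q,v_i)=p\cdot\omega_i-\phi_i(q).
\]
This is the original budget equation at the endowment $\omega_i-\phi_i(q)\eL$. The new demand for
the first $n$ goods is $\nabla_qe_i(q,v_i)+\nabla\phi_i(q)$. Summing over $i$ and using
$\sum_i\nabla\phi_i=0$ gives \eqref{eq:transfer}.
\end{proof}

\section{Transversality of the natural projection}\label{sec:trans}

The transfer identity lets us add a $V$-valued function of prices to $\pi_u$. We now show that
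these perturbations span every quotient \eqref{eq:T}, simultaneously at any finite number of
equilibria of one economy.

\begin{lemma}[Transfers span all deformations]\label{lem:span}
Let $b_a=(q_a,\omega)$, $1\le a\le\nu$, be distinct points of $E_u$ over the same endowment. Let
$\mathcal T$ be the space of polynomial maps $Q\to V$ of degree at most $\nu(k+1)$. Then the map
\[
\mathcal T\longrightarrow\bigoplus_{a=1}^{\nu}T^k_{b_a}(\pi_u),\qquad \phi\longmapsto\phi\circ q,
\]
is onto.
\end{lemma}

\begin{proof}
Since $E_u$ is a submanifold of $Q\times\Omega_r$, its maximal ideal at $b_a$ is generated by the
components of $q-q_a$ and $\pi_u-\omega$. The ring $\E/((\pi_u-\omega)+\mm^{k+1})$ is therefore
spanned by polynomials of degree at most $k$ in $q-q_a$.

The quotient $T^k_{b_a}(\pi_u)$ is a module over this ring. Modulo $\mm$ it is the cokernel of
$D\pi_u$, which is spanned by $V$ by Lemma~\ref{lem:regular}. By Nakayama's lemma, $V$ generates
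the module. Hence $T^k_{b_a}(\pi_u)$ is spanned by $V$-valued polynomials of degree at most $k$ in
$q-q_a$. The prices $q_a$ are distinct, so an element of $\mathcal T$ can have arbitrarily
prescribed $k$-jets at all of them.
\end{proof}

\begin{theorem}[Multijet transversality for exchange economies]\label{thm:trans}
Let $W_1,\dots,W_\nu$ be invariant submanifolds of $J^k(N)$. For a generic profile $u$, the
natural projection $\pi_u$ is multitransverse to $(W_1,\dots,W_\nu)$.
\end{theorem}

\begin{proof}
\emph{Density over a relatively compact set.} Fix a profile $u$ and open sets
$U\Subset U'\Subset\Omega_r$. By Lemma~\ref{lem:compact}, some compact $C\subset Q$ contains all
equilibrium prices over $\overline{U'}$ of all profiles near $u$. Apply
Proposition~\ref{prop:transfer} with $K=\overline{U'}$ and the space $\mathcal T$ of
Lemma~\ref{lem:span}. On $\pi_u^{-1}(U')$ define
\[
f_\phi(q,\omega)=\omega+\phi(q).
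\]
For small $\phi$, identity \eqref{eq:transfer} shows that
$(q,\omega)\mapsto(q,\omega+\phi(q))$ is a diffeomorphism from $f_\phi^{-1}(U)$ onto
$\pi_{u^\phi}^{-1}(U)$. It preserves $q$ and carries $f_\phi$ to $\pi_{u^\phi}$.

Consider the map
\[
(b_1,\dots,b_\nu,\phi)\longmapsto\bigl(f_\phi(b_a),\,j^kf_\phi(b_a)\bigr)_{a=1}^{\nu},
\]
defined for small $\phi$ and distinct points $b_a\in f_\phi^{-1}(U)$. Take a point at which the
values coincide and the jets lie in the $W_a$. Motions of $b_a$ and vectors tangent to $W_a$ span
at least the submodule in \eqref{eq:T}. A variation $\dot\phi$ contributes $\dot\phi\circ q$. By
Lemma~\ref{lem:span}, applied to $u^\phi$, these contributions span the direct sum of the
quotients. The family is thus transverse. By the parametric transversality theorem,
$\pi_{u^\phi}$ is multitransverse over $U$ for almost every small $\phi$.

\emph{Passage to a residual set.} Consider data consisting of an endowment $\omega$, distinct
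prices $q_1,\dots,q_\nu$, and the $(k+1)$-jets at the points $(q_a,\omega)$ of a map $Z$ that
vanishes and is a submersion there. These data form a finite-dimensional manifold. Near each
$(q_a,\omega)$, some $N$ of the ambient coordinates form a chart on $\{Z=0\}$. In that chart the
$(k+1)$-jet of the projection to $\Omega_r$ is a continuous function of the data.

The set $\mathcal B$ of data at which multitransversality fails is therefore locally closed: it
is defined by the locally closed conditions of membership in the $W_a$, together with a drop in
rank. Write $\mathcal B$ as a countable union of compact sets $\mathcal B_j$. By
Lemma~\ref{lem:compact}, the set of profiles $u$ such that no data of $Z_u$ lie in $\mathcal B_j$
is open. It is dense by the first step. The intersection of these sets proves the theorem.
\end{proof}

\section{Why smooth stability fails in larger economies}\label{sec:unstable}

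Theorem~\ref{thm:trans} handles countably many orbits at a time. If a continuum of orbits can
occur, some of them may still be met non-transversally. We show that this happens whenever
\begin{equation}\label{eq:large}
L\ge3,\qquad m\ge3,\qquad L+m\ge8,
\end{equation}
which we assume in this section. Note that then $N\ge10$.

The source of the continuum is classical. A map of the plane with zero $2$-jet at a point begins
with a pair of cubic forms, and such a pair has a continuous invariant \cite{matherVI}. Ten
parameters are enough to meet this degeneracy, but eleven are needed to unfold it. We place one
such equilibrium in an economy and use the other $N-10$ parameters to create further critical
equilibria of the same economy.

\subsection{An economy with a surface of equilibria}

Write $q=\one+(x,s)$ with $x\in\R^2$ and $s\in\R^{L-3}$; the variable $s$ is absent if $L=3$.
Write $\omega_i=r/m+w_i$, and use $w=(w_1,\dots,w_{m-1})\in\R^N$ as coordinates on $\Omega_r$.

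The construction depends on a polynomial map $S\colon\R^2\to\R^{L-3}$ and on polynomials
$\theta_i(x)$ for $3\le i<m$, all with zero $1$-jet at the origin. Put $\theta_1=x_1$,
$\theta_2=x_2$ and $\theta_m=0$. Let $P(x)=(\one+(x,S(x)),1)$ be the price vector on the surface
$s=S(x)$, and define a linear map $\Lambda$ from $\R^N$ to polynomial maps of the plane by
\[
\Lambda w(x)=\sum_{i<m}\bigl(P(x)\cdot w_i\bigr)\nabla\theta_i(x).
\]

\begin{lemma}[Local realization]\label{lem:realize}
There are a profile $u^0$, a constant $\beta>0$ and a neighbourhood of $(x,s,w)=0$ on which the
last $L-3$ components of $Z_{u^0}$ equal $-\beta(s-S(x))$, and the first two components equal
$\Lambda w(x)$ whenever $s=S(x)$.
\end{lemma}

\begin{proof}
As in Mantel's construction \cite{mantel74}, we write excess demand as a weighted sum of gradients
and use a large convex term to secure concavity. Near $(q,v)=(\one,0)$ take the expenditure
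functions
\[
e_i(q,v)=p\cdot r/m-y_i(q)+v\exp\theta_i(x).
\]
Here each $y_i$ is to vanish at $q=\one$ and have a small gradient and a positive definite Hessian
there. By Lemma~\ref{lem:extend} in Appendix~\ref{app:extend}, these germs describe the local
behaviour of consumers in $\U$. With $Y=\sum_iy_i$, formula \eqref{eq:Z} becomes
\begin{equation}\label{eq:gorman}
Z=-\nabla Y+\sum_{i<m}(y_i+p\cdot w_i)\nabla\theta_i ,
\end{equation}
where the gradients are taken in $q$.

Put $\varrho=|s-S(x)|^2$ and $\kappa(x)=(x_1+x_2)^3+x_1^3+x_2^3$. Both $\partial_1\kappa$ and
$\partial_2\kappa$ are positive definite quadratic forms. For constants $R,\delta>0$ set
\begin{align*}
y_i&=\delta\bigl(|x|^2+\varrho\bigr) &&(3\le i<m),\\
y_l&=\delta\bigl(Rx_l+\partial_l\kappa+\varrho\bigr)-\sum_{3\le i<m}y_i\,\partial_l\theta_i
&&(l=1,2),\\
Y&=\delta\bigl(\tfrac R2(|x|^2+\varrho)+\kappa\bigr),
\end{align*}
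and $y_m=Y-\sum_{i<m}y_i$. The sum in the second line vanishes to third order at the origin. The
Hessians of $y_1,\dots,y_{m-1}$ there are thus positive definite and independent of $R$. Choose
$R$ so large that the Hessian of $y_m$ is positive definite too. Then choose $\delta$ so small
that all bundles consumed at the base point are strictly positive.

The $\theta_i$ do not depend on $s$, so the $s$-components of \eqref{eq:gorman} are
$-\delta R(s-S(x))$. On the surface $s=S(x)$ both $\varrho$ and $\nabla\varrho$ vanish. There the
definition of $y_1$ and $y_2$ cancels every term of the $x$-components except $\Lambda w(x)$.
\end{proof}

At $w=0$ this economy has a surface of equilibria, and $\Lambda$ describes how redistribution
disturbs it. We need $\Lambda$ to be injective and to produce enough quadratic terms. This is
where \eqref{eq:large} is used.

\begin{lemma}[Enough redistribution directions]\label{lem:choice}
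One can choose $S$, the $\theta_i$, and a homogeneous cubic map $\gamma\colon\R^2\to\R^2$ so that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\Lambda$ is injective;
\item $\partial_1\gamma$ and $\partial_2\gamma$ are linearly independent, and together with the
$2$-jets at $0$ of the maps $\Lambda w$ they span the twelve-dimensional space of polynomial maps
$\R^2\to\R^2$ of degree at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $S_j=x_1^{j+2}$ and $\theta_i=x_1^{2Li}$ for $3\le i<m$, and make the changes listed
below. In each case $1,x_1,x_2,S_1,\dots,S_{L-3}$ are distinct monomials of degree less than $L$.
The function $\ell_i=P\cdot w_i$ is an arbitrary element of their span, and it determines $w_i$.

For $i\ge3$, a nonzero term $\ell_i\nabla\theta_i$ has degree between $2Li-1$ and $2Li+L-2$. These
ranges are disjoint and lie above the degree of $(\ell_1,\ell_2)$. This proves (i).

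The terms $(\ell_1,\ell_2)$ supply all affine maps. It remains to obtain the six quadratic
monomial maps.

\emph{Case $L\ge5$.} Take $S_1=x_1^2$, $S_2=x_2^2$ and $\gamma=(x_1^2x_2,\,x_1x_2^2)$. The terms
$(\ell_1,\ell_2)$ give both squares in both components. The derivatives $(2x_1x_2,x_2^2)$ and
$(x_1^2,2x_1x_2)$ of $\gamma$ give the mixed terms.

\emph{Case $L\le4$ and $m\ge5$.} Add $x_1^2/2$ to $\theta_3$ and $x_2^2/2$ to $\theta_4$, and take
$\gamma=(x_2^3,x_1^3)$. Linear choices of $\ell_3$ and $\ell_4$ give $(x_1^2,0)$, $(x_1x_2,0)$,
$(0,x_1x_2)$ and $(0,x_2^2)$. The derivatives of $\gamma$ give the other two.

\emph{Case $L=m=4$.} Take $S_1=x_1^2$, add $x_2^2/2$ to $\theta_3$, and take
$\gamma=(x_1x_2^2,0)$. The terms $(\ell_1,\ell_2)$ give $(x_1^2,0)$ and $(0,x_1^2)$. Linear choices
of $\ell_3$ give $(0,x_1x_2)$ and $(0,x_2^2)$. The derivatives of $\gamma$ give the other two.

These cases exhaust \eqref{eq:large}.
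\end{proof}

\subsection{A persistent degeneracy that cannot be unfolded}

We now use a transfer to break the surface of equilibria in a prescribed way.

\begin{proposition}\label{prop:unstable}
Under \eqref{eq:large} there is a nonempty set $\mathcal O$ of profiles, open in the compact-open
topology, with the following property. For every $u\in\mathcal O$, some fibre of $\pi_u$ contains
distinct points $b_0,\dots,b_d$ such that
\[
\sum_{a=0}^{d}\dim T^3_{b_a}(\pi_u)\ge N+1 .
\]
\end{proposition}

\begin{proof}
\emph{Choice of the transfer.} Put $d=N-10$ and
\[
\mathcal N=\{w\in\R^N:\ j^2(\Lambda w)(0)\in\operatorname{span}(\partial_1\gamma,\partial_2\gamma)\}.
\]
By Lemma~\ref{lem:choice}(ii), $\dim\mathcal N=d$. Fix a closed disc $B$ about $0\in\R^2$ over
which the surface $s=S(x)$, $w=0$ stays in the neighbourhood of Lemma~\ref{lem:realize}.

If $w\ne0$, the polynomial map $\Lambda w$ does not vanish identically on any open set. We can
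therefore choose, one at a time, distinct nonzero points $x^1,\dots,x^d$ in the interior of $B$
and unit vectors $\eta_1,\dots,\eta_d$ such that the functionals
\begin{equation}\label{eq:functionals}
w\longmapsto\eta_a\cdot\Lambda w(x^a)\qquad(1\le a\le d)
\end{equation}
have no common nonzero zero in $\mathcal N$. Choose a smooth map $g\colon\R^2\to\R^2$ that equals
$\gamma$ near $x^0=0$ and is the fold
\[
g(x^a+\zeta)=\zeta_1^2\,\eta_a+\zeta_2\,\eta_a^\perp
\]
near each $x^a$ with $a\ge1$. Here $\eta_a^\perp$ is a unit vector orthogonal to $\eta_a$.

Apply Proposition~\ref{prop:transfer} to $u^0$ with
$\phi=\varepsilon(-g_1,-g_2,0,\dots,0,g_1+g_2)$, where $\varepsilon>0$ is small, and call the
result $u^1$. The $s$-components of excess demand are unchanged. After they are solved by
$s=S(x)$, the equilibrium equation for $x\in B$ and small $w$ is
\[
G(x,w)=\varepsilon g(x)+\Lambda w(x)=0 .
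\]

\emph{Persistence.} Consider the following system in $d+1$ points $z^0,\dots,z^d$ of the plane and
the parameter $w$:
\begin{equation}\label{eq:system}
j^2_xG(z^0,w)=0,\qquad G(z^a,w)=0,\quad\det D_xG(z^a,w)=0\quad(1\le a\le d).
\end{equation}
The first condition includes the value of $G$. There are $12+3d$ equations and
$2(d+1)+N=12+3d$ unknowns, and $z^a=x^a$, $w=0$ is a solution.

Let $(\xi^0,\dots,\xi^d,\dot w)$ lie in the kernel of the linearization at this solution. The
first condition gives
\[
\varepsilon\,\partial_{\xi^0}\gamma+j^2(\Lambda\dot w)(0)=0,
\]
so $\dot w\in\mathcal N$. Since $\eta_a$ is orthogonal to the image of $Dg(x^a)$, the linearized
equations $G(z^a,w)=0$ show that all the functionals \eqref{eq:functionals} vanish at $\dot w$.
Hence $\dot w=0$, and then $\xi^0=0$. At each fold, the equation $G=0$ now gives $\xi^a_2=0$, and
the determinant equation gives $\xi^a_1=0$. The solution is therefore nondegenerate.

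For $u$ close to $u^1$, the last $L-3$ equilibrium equations can still be solved for $s$. By
Lemma~\ref{lem:compact}, the reduced map $G_u$ is close to $G$ with its derivatives. So
\eqref{eq:system}, with $G_u$ in place of $G$, has a solution near the original one. This defines
$\mathcal O$ and gives distinct equilibria $b_0,\dots,b_d$ of one economy.

\emph{The count.} The points $b_1,\dots,b_d$ are critical, so each has $\dim T^3\ge1$. Centre the
coordinates at $b_0$. Since $D_xG_u=0$ there, Lemma~\ref{lem:regular} lets us split $w=(w',w'')$,
with $w'\in\R^2$ and $D_{w'}G_u$ invertible. Locally $E_u$ is a graph $w'=F(x,w'')$, and
$\pi_u=(F(x,w''),w'')$.

Put $F_0=F(\cdot,0)$. It has zero $2$-jet because $G_u(\cdot,0)$ does. The germ $\pi_u$ is contact
equivalent to $(F_0(x),w'')$, so $T^3_{b_0}(\pi_u)\cong T^3(F_0)$. Polynomial maps of the plane of
degree at most three form a space of dimension $20$. Modulo $\mm^4$, the submodule in \eqref{eq:T}
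is spanned by ten vectors: the two $\partial_jF_0$, the four $x_l\partial_jF_0$, and the four maps
having one component of $F_0$ in one slot and zero in the other. They satisfy Euler's relation
$x_1\partial_1F_0+x_2\partial_2F_0\equiv3F_0$. Hence $\dim T^3(F_0)\ge20-9=11$, and the total is at
least $11+d=N+1$.
\end{proof}

\section{Structural stability of the natural projection}\label{sec:main}

The transversality theorem gives the positive results and Proposition~\ref{prop:unstable} gives the
negative one. To see that they meet, we need to know that the degeneracy used above is as cheap
as any other that can spoil smooth stability in corank two. The following lemma belongs to Mather's
classification \cite{matherVI}. A direct proof is given in Appendix~\ref{app:corank}.

\begin{lemma}[Orbits of corank at most two]\label{lem:corank}
Let $k\ge3$. The jets of corank at most one in $J^k(N)$ form finitely many orbits. The jets of
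corank two form finitely many orbits together with an invariant semialgebraic set of codimension at
least $10$.
\end{lemma}

\begin{theorem}[Generic structural stability and its threshold]\label{thm:main}
Let $L\ge2$, $m\ge2$ and $r\gg0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item For a generic profile $u$, the natural projection $\pi_u\colon E_u\to\Omega_r$ is
topologically stable.
\item If $\min\{L,m\}=2$ or $L+m\le7$, then $\pi_u$ is smoothly stable for a generic profile $u$.
\item In every other case there is a nonempty open set of profiles $u$ for which $\pi_u$ is not
smoothly stable. For each of them there is an endowment $\omega$ such that, for a generic profile
$u'$, the germ of $\pi_u$ along $\pi_u^{-1}(\omega)$ is not smoothly equivalent to the germ of
$\pi_{u'}$ along any fibre.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The partition in Theorem~\ref{thm:mather}(b) has countably many finite tuples of members. By
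Theorem~\ref{thm:trans}, a generic $\pi_u$ is multitransverse to all of them. It is proper by
Lemma~\ref{lem:compact}.

(b) Take $k=N+1$. If $\min\{L,m\}=2$, then $\pi_u$ has corank at most one by
Lemma~\ref{lem:regular}. Its jets therefore lie in a fixed finite list of orbits.

Otherwise $(L,m)$ is $(3,3)$, $(4,3)$ or $(3,4)$. The corank is at most two, and $N$ is $6$, $8$ or
$9$. The Zariski closure of the exceptional set in Lemma~\ref{lem:corank} is invariant and has
codimension at least $10$. Its successive singular loci divide it into finitely many invariant
submanifolds. As their codimensions exceed $N$, Theorem~\ref{thm:trans} with $\nu=1$ shows that a
generic $\pi_u$ avoids them. Its jets again lie in a fixed finite list of orbits.

In both cases a generic $\pi_u$ is multitransverse to every finite tuple from the list, and
vacuously to every other tuple of orbits. Theorem~\ref{thm:mather}(a) applies.

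(c) The remaining cases are exactly \eqref{eq:large}. Let $u\in\mathcal O$, and let
$b_0,\dots,b_d$ and their common endowment $\omega$ be as in Proposition~\ref{prop:unstable}. Since
$T^3$ is a quotient of $T^{N+1}$, the map \eqref{eq:onto} with $k=N+1$ cannot be onto at these
points. By Theorem~\ref{thm:mather}(a), $\pi_u$ is not smoothly stable.

Let $W_a\subset J^3(N)$ be the orbit of the jet of $\pi_u$ at $b_a$. For generic $u'$, the map
$\pi_{u'}$ is multitransverse to $(W_0,\dots,W_d)$. A smooth equivalence of germs would carry the
$b_a$ to points of one fibre of $\pi_{u'}$, preserving the orbits $W_a$ and the dimensions of the
spaces $T^3$. At those points \eqref{eq:onto} with $k=3$ would map $\R^N$ onto a space of dimension
greater than $N$, which is impossible.
\end{proof}

\begin{remark}[Comparison with the nice dimensions]
Among all proper maps between $N$-manifolds, smooth stability is generic when $N\le8$ and can fail
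robustly when $N\ge9$ \cite{matherVI}. The economic threshold is different because the corank is
bounded by $\min\{L,m\}-1$. This accounts for two goods, for two consumers, and for the case
$(L,m)=(3,4)$, in which $N=9$.
\end{remark}

\begin{remark}[Variable total resources]\label{rem:variable}
Lemma~\ref{lem:regular} and Section~\ref{sec:trans} hold without change when $\Omega_r$ is replaced
by $\Omega$ and $N$ by $Lm$. Topological stability is therefore generic in that setting too. So is
smooth stability if $\min\{L,m\}=2$ or $L=m=3$. We do not determine the exact threshold there.
\end{remark}

\section{Finiteness with one generic consumer}\label{sec:finite}

A balanced transfer changes the preferences of at least two consumers. For finiteness, one
consumer is enough. Total resources may vary in this section.

The \emph{multiplicity} of a zero of a germ $f\colon(\R^d,0)\to(\R^d,0)$ is $\dim\E/(f)$. The
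multiplicity of an equilibrium price is that of $Z_u(\cdot,\omega)$; it equals one exactly at a
regular equilibrium. By Nakayama's lemma, the numbers $\dim\E/((f)+\mm^j)$ increase strictly with
$j$ until $\mm^j\subset(f)$. This has two consequences. A zero of finite multiplicity is isolated.
Also, the multiplicity exceeds $\mu$ if and only if
\begin{equation}\label{eq:mult}
\dim\E/\bigl((f)+\mm^{\mu+1}\bigr)>\mu ,
\end{equation}
which is a closed algebraic condition on the $\mu$-jet of $f$. The same criterion holds for complex
power series.

Tougeron \cite{tougeron} showed that infinite multiplicity has infinite codimension among all germs.
Explicit bounds for unrestricted generic families are given in \cite{gk98}. We need a version for
the special perturbations produced by one consumer. Put $M=Lm$ and $\mu=(M+1)^n$, and let
$\mathcal P$ be the space of real polynomials in $q\in\R^n$ of degree at most $M+2$.

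\begin{lemma}[High multiplicity has high codimension]\label{lem:codim}
Let $g=(g',g'')\colon\R^n\times\R\to\R^n\times\R$ be a polynomial map in $(q,v)$ with
$\partial_vg''(0)\ne0$. Let $\Sigma_g$ be the set of $\psi\in\mathcal P$ for which
$g+(\nabla\psi,\psi)$ has a zero of multiplicity greater than $\mu$ at the origin. Then $\Sigma_g$
has codimension at least $n+M+2$ in $\mathcal P$.
\end{lemma}

\begin{proof}
Vanishing at the origin fixes the $n+1$ coefficients of the affine part of $\psi$. Absorb that part
into $g$, so that $g(0)=0$. It now suffices to show that, among complex polynomials with terms of
degrees $2,\dots,M+2$, condition \eqref{eq:mult} defines an algebraic set of codimension at least
$M+1$. For this we show that it meets each affine subspace
\[
\psi_t=\psi_0+\sum_{j=2}^{M+2}t_j\,(q_1^j+\dots+q_n^j),\qquad t\in\mathbb C^{M+1},
\]
in a finite set. A bounded complex algebraic set is finite, so boundedness is enough.

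Suppose that the multiplicity exceeds $\mu$ along a sequence $t\to\infty$. For each term choose
$\lambda>0$ with $\max_j|t_j|\lambda^{j-1}=1$. Then $\lambda\to0$, and along a subsequence
$t_j\lambda^{j-1}\to\tau_j$ with $\tau\ne0$. Substitute $\lambda q$ for $q$ in the map
$g+(\nabla\psi_t,\psi_t)$. This preserves the multiplicity, and the resulting maps converge
coefficientwise to
\[
\Bigl(g'(0,v)+\bigl(f(q_1),\dots,f(q_n)\bigr),\ g''(0,v)\Bigr),
\qquad f(z)=\sum_{j=2}^{M+2}j\tau_jz^{j-1}.
\]
Since $g''(0,v)$ has a simple zero, the ideal of the limit is $(v,f(q_1),\dots,f(q_n))$. The
polynomial $f$ is nonzero and has degree at most $M+1$, so the limit has multiplicity at most
$(M+1)^n=\mu$. This contradicts the closedness of \eqref{eq:mult}.
\end{proof}

\begin{theorem}[Finiteness at every endowment]\label{thm:finite}
Fix arbitrary $u_2,\dots,u_m\in\U$. For a generic $u_1\in\U$, every equilibrium price of every
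$\omega\in\Omega$ has multiplicity at most $(Lm+1)^{L-1}$. In particular, every endowment has
finitely many equilibria.
\end{theorem}

\begin{proof}
Let $C\subset Q\times\Omega$ be compact. By \eqref{eq:mult} and Lemma~\ref{lem:compact}, the set of
$u_1$ with no equilibrium of multiplicity greater than $\mu$ in $C$ is open. We show that it is
dense. An exhaustion of $Q\times\Omega$ then gives the bound. Finiteness follows because equilibrium
sets are compact and their points are isolated.

Fix $u_1$, and let $Z^-$ be the reduced excess demand of the other consumers. Put
\[
G(q,v;\omega)=\bigl(\nabla_qe_1(q,v)-\bar\omega_1+Z^-(q,\omega),\ e_1(q,v)-p\cdot\omega_1\bigr).
\]
Apply Lemma~\ref{lem:perturb} on a compact set whose interior contains all pairs $(q,v_1)$ that
arise from $C$. For small $\psi\in\mathcal P$, the equilibria of $(u_1^\psi,u_2,\dots,u_m)$ in $C$
are given by zeros of $G+(\nabla\psi,\psi)$. Eliminating $v$ through the last equation shows that
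the multiplicities agree. Call $\psi$ \emph{bad} if this map has a zero of multiplicity greater
than $\mu$ at some $y=(q,v,\omega)$. It suffices to show that the bad set has measure zero.

Let $\mathcal J$ be the space of $\mu$-jets $g$ with $\partial_vg''(0)\ne0$, constant terms
included. The set $\{(g,\psi):\psi\in\Sigma_g\}$ is semialgebraic in
$\mathcal J\times\mathcal P$. By $C^1$ cell decomposition \cite[Ch.~7]{dries}, it is a finite union
of sets
\[
\{(g,\sigma(g,z)):g\in\mathcal J',\ z\in(0,1)^k\},
\]
where $\mathcal J'$ is a $C^1$ submanifold of $\mathcal J$ and $\sigma$ is $C^1$ and injective in
$z$. Lemma~\ref{lem:codim} gives $k\le\dim\mathcal P-(n+M+2)$. Locally in $g$, each $\sigma$
extends to a $C^1$ map with $g$ ranging over an open subset of $\mathcal J$.

Let $g_y\in\mathcal J$ be the jet of $G(\cdot,\cdot\,;\omega)$ at $(q,v)$. If $\psi$ is bad at $y$,
then the translate $\psi(q+\cdot)$ lies in $\Sigma_{g_y}$. The bad set is thus covered by the images
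of countably many $C^1$ maps
\[
(y,z)\longmapsto\sigma(g_y,z)(\,\cdot-q).
\]
Their domains have dimension $(n+1+M)+k\le\dim\mathcal P-1$. The images therefore have measure zero
in $\mathcal P$.
\end{proof}

\section{Implications for comparative statics}\label{sec:implications}

Stability was defined by comparing $\pi_u$ with arbitrary nearby maps. A change of preferences also
moves the equilibrium manifold. The next corollary states the result directly as a comparison
between two economies.

\begin{corollary}[Robustness of the bifurcation diagram]\label{cor:robust}
Suppose that $\pi_u$ is topologically stable, and let $K\subset\Omega_r$ be compact. For every $u'$
in a compact-open neighbourhood of $u$ there are a homeomorphism $h$ of $\Omega_r$ and a
homeomorphism
\[
H\colon\pi_{u'}^{-1}(K)\longrightarrow\pi_u^{-1}(h(K))
\qquad\text{with}\qquad\pi_u\circ H=h\circ\pi_{u'} .
\]
If $\pi_u$ is smoothly stable, $h$ can be chosen to be a diffeomorphism and $H$ the restriction of
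one.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:compact}, choose a compact $C\subset Q$ whose interior contains all equilibrium
prices over $K$ of all profiles near $u$. Let $\chi\in C_c^\infty(Q\times\Omega_r)$ equal one near
$C\times K$, and put $\tilde Z=Z_u+\chi(Z_{u'}-Z_u)$. For $u'$ close to $u$, the maps $\tilde Z$ and
$Z_{u'}$ have the same zeros over $K$.

Zero is a regular value of $Z_u$. By the implicit function theorem, $\{\tilde Z=0\}$ is the image of
an embedding $\iota$ of $E_u$ that equals the inclusion outside a fixed compact set and converges to
it as $u'\to u$. The composition of $\iota$ with the projection to $\Omega_r$ is then Whitney close
to $\pi_u$. Apply stability to this composition and restrict to the part over $K$.
\end{proof}

Thus, for generic preferences, a small error in their specification introduces no new pattern of
equilibrium branches over $K$. After a relabelling of endowments, the two economies have the same
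numbers of equilibria, the same mergers of branches, and the same continuous price paths along any
redistribution policy. This includes policies that pass through critical economies.

With two goods or two consumers the description is explicit. Smoothly stable germs of corank one
have Morin's normal form \cite[Ch.~VII]{gg73}. For generic preferences, the equilibrium equation
near any critical equilibrium can therefore be reduced to
\[
x^{j+1}+t_{j-1}x^{j-1}+\dots+t_1x+t_0=0,\qquad 1\le j\le L(m-1),
\]
where $t_0,\dots,t_{j-1}$ are part of a coordinate system on $\Omega_r$. The fold and the cusp are
the cases $j=1$ and $j=2$. Beyond the threshold of Theorem~\ref{thm:main}, no countable list of
smooth normal forms can describe all critical economies of generic profiles. Indeed, a generic
$\pi_u$ is multitransverse to the orbits of any such list, whereas every $u\in\mathcal O$ has a
fibre at which multitransversality fails.

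\section{Conclusion}\label{sec:conclusion}

For generic smooth preferences, the natural projection of an exchange economy is topologically
stable, critical economies included. Smooth stability is generic exactly when there are two goods,
two consumers, or at most seven goods and consumers together. A single generic consumer already
makes the equilibrium set finite at every endowment.

The proofs rest on adding a function of prices to expenditure functions. When these functions sum
to zero, the change of preferences acts as a redistribution that varies with prices. Such
redistributions give natural projections all the transversality that contact equivalence can
detect. The restrictions of utility maximization remain visible in the bound on the corank, and
that bound is why the threshold differs from the one for arbitrary smooth maps.

\appendix

\section{Extending local preferences}\label{app:extend}

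Lemma~\ref{lem:realize} specifies expenditure functions only near one point. Here we check that
they come from utilities defined on the whole consumption set.

\begin{lemma}\label{lem:extend}
Let $e$ be smooth near $(q^0,v^0)$, and define $h$ by \eqref{eq:hicks}. Suppose that at this point
$\partial_ve>0$, $D_q^2e$ is negative definite, and $c^0=h(q^0,v^0)\gg0$. Then some $u\in\U$ has
demand $h(q,v)$ at prices $q$ and wealth $e(q,v)$, for all $(q,v)$ near $(q^0,v^0)$.
\end{lemma}

\begin{proof}
The identity $p\cdot dh=\partial_ve\,dv$ and the invertibility of $D^2_qe$ show that $h$ is a local
diffeomorphism. Let $\tilde u$ be the last component of its inverse. As in \eqref{eq:gradient},
$D\tilde u(h)=p/\partial_ve\gg0$. Every vector of $\ker D\tilde u$ has the form $D_qh\,\xi$, and the
Hessian of $\tilde u$ takes the value $\xi^\top D_q^2e\,\xi/\partial_ve$ on it. So $\tilde u$
satisfies (U1) and (U2) near $c^0$. After composing with an increasing and sufficiently concave
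function, we may assume that $D^2\tilde u(c^0)$ is negative definite.

For small $\delta>0$, the matrix
$A=-D^2\tilde u(c^0)-\delta\operatorname{diag}(c^0)^{-2}$ is positive definite. Set
\[
u^*(c)=a+b\cdot c+\delta\sum_l\log c_l
-\delta\sqrt{\delta^2+(c-c^0)^\top A(c-c^0)} ,
\]
and choose $a$ and $b$ so that $u^*$ and $\tilde u$ have the same $1$-jet at $c^0$. They then have
the same $2$-jet. The last term is concave and has gradient $O(\delta)$ uniformly in $c$, while
$b\to D\tilde u(c^0)\gg0$ as $\delta\to0$. Hence $u^*\in\U$ for small $\delta$.

Let $\chi$ be a bump function equal to one near $0$, and put
\[
u=u^*+\chi\bigl((c-c^0)/\varepsilon\bigr)(\tilde u-u^*).
\]
As $\varepsilon\to0$, the added term tends to zero in $C^2$ and its support shrinks to $c^0$. For
small $\varepsilon$ we thus have $u\in\U$ and $u=\tilde u$ near $c^0$. The first-order conditions
identify the demand.
\end{proof}

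\section{Orbits of corank at most two}\label{app:corank}

\begin{proof}[Proof of Lemma~\ref{lem:corank}]
\emph{Reduction.} Consider jets of corank $j$. After permuting coordinates, write $f=(f',f'')$ in
variables $(z,z')\in\R^j\times\R^{N-j}$, with $D_{z'}f''$ invertible. Solve $f''=0$ for $z'=z'(z)$
and put $g(z)=f'(z,z'(z))$. Then $f$ is contact equivalent to $(g(z),z')$, and $g$ has zero linear
part.

On the open set of jets where $D_{z'}f''$ is invertible, the map $f\mapsto g\in J^k(j)$ is a
submersion, because adding a function of $z$ to $f'$ adds it to $g$. It therefore suffices to work
in $J^k(j)$. For $j\le1$ the claim is immediate, since $g$ is zero or equivalent to a power.

Let $j=2$ and call the variables $x,y$. We classify the formal ideal $(g_1,g_2)$ of a polynomial
representative. Exponents may be infinite below, meaning that the term is absent. Each of the
resulting lists contains only finitely many $k$-jets. Let $\mathcal Q$ be the span of the quadratic
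parts of $g_1$ and $g_2$.

\emph{Case 1: $\mathcal Q$ contains a nondegenerate form.} After a change of generators and the
Morse lemma, $g_1=xy$ or $g_1=x^2+y^2$. In the first case $g_2\equiv a(x)+b(y)$ modulo $g_1$.
Reparametrizing the two axes gives the ideal $(xy,\pm x^i\pm y^l)$. In the second case put
$\zeta=x+\sqrt{-1}\,y$. Then $g_2\equiv\operatorname{Re}a(\zeta)$ modulo $\zeta\bar\zeta$, for a
complex power series $a$. A formal holomorphic change of $\zeta$ gives
$(\zeta\bar\zeta,\operatorname{Re}\zeta^i)$.

\emph{Case 2: $\mathcal Q\ne0$ contains only degenerate forms.} Then $\mathcal Q$ is spanned by a
square. After linear changes, $g_1=x^2+O(3)$ and $g_2=O(3)$. Let $\alpha_1$ and $\alpha_2$ be the
coefficients of $y^3$ in $g_1$ and $g_2$, and let $\alpha_3$ be the coefficient of $xy^2$ in $g_2$.

Suppose first that $(\alpha_1,\alpha_2)\ne0$. Adding $g_2$ to $g_1$ if necessary, we may assume
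$\alpha_1\ne0$. The splitting lemma gives $g_1=x^2-y^3$, and the quotient by $g_1$ is the ring
$\mathcal R=\R[[t^2,t^3]]$. If $g_2\ne0$ in $\mathcal R$, it is a constant multiple of
$t^i(1+at+\cdots)$. The automorphism $t\mapsto t-(a/i)t^2$ of $\mathcal R$ removes the coefficient
$a$, after which the factor in parentheses is a unit of $\mathcal R$. This automorphism lifts to a
formal change of $(x,y)$. The ideal therefore becomes $(x^2-y^3,y^l)$ or $(x^2-y^3,xy^l)$.

Suppose next that $\alpha_1=\alpha_2=0$ and $\alpha_3\ne0$. The splitting lemma gives
$g_1=x^2+a(y)$, with $a$ of order at least four. Division by $g_1$ gives
$g_2\equiv xb_1(y)+b_0(y)$, where $b_1$ has order two and $b_0$ has order at least four. Put
$\tilde x=x+b_0/b_1$. Since $b_0/b_1$ is divisible by $y^2$, the ideal is
$(\tilde x^2+\tilde a(y),\,\tilde xy^2)$ for some series $\tilde a$. Reparametrizing $y$ gives
$(\tilde x^2\pm y^i,\,\tilde xy^2)$.

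\emph{The remaining jets.} The jets of corank two outside the finitely many orbits just found form
an invariant semialgebraic set. Each has zero linear part, which is four conditions. Either its
quadratic part vanishes, which is six more. Or $\mathcal Q$ is spanned by a square, which is three
conditions on the pair of quadratic forms, and $\alpha_1=\alpha_2=\alpha_3=0$, which is three
independent conditions on the cubic part. In both cases the codimension is at least $10$.
\end{proof}

\end{document}
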